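\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\fX}{\mathfrak{X}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\hm}{\mathrm{Hom}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ep}{\varepsilon}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}

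\title[Fundamental Groups of Character Varieties]{Fundamental Groups of Character Varieties: Projective Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Every finitely presented group is the fundamental group of the identity component of the $\PGL_2(\C)$-character variety of a smooth complex projective surface. If other components are allowed, the same holds for every complex or compact simple Lie group, except possibly $\SL_2$ and $\Sp_4$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected reductive algebraic group over $\C$ or a connected compact Lie group, and let $\Gamma$ be a finitely presented group. The character variety $\fX_\Gamma(G)$ is the space of closed conjugation orbits in $\hm(\Gamma,G)$, with its Euclidean topology. Its \emph{identity component} $\fX^0_\Gamma(G)$ is the connected component containing the trivial representation. When $\Gamma$ is the fundamental group of a smooth projective variety, $\fX_\Gamma(G)$ is the first non-Abelian cohomology of that variety, and it is homeomorphic to a moduli space of bundles or of Higgs bundles \cite{Si1,Si2}.

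Following \cite{BiLa,LR}, Biswas, Lawton and Ramras \cite{BLR} computed $\pi_1(\fX^0_\Gamma(G))$ for free groups, free Abelian groups and closed orientable surface groups. These include the fundamental groups of all curves and Abelian varieties. In each case $\fX^0_\Gamma(G)$ is simply connected when $G$ is semisimple. Their Conjecture 2.7 predicts the same whenever $\Gamma$ is \emph{exponent-canceling}, meaning that it has a finite presentation whose relators are products of commutators.

For unrestricted $\Gamma$, character varieties can be very complicated \cite{KM,Rap}. Fundamental groups of projective manifolds behave differently. Their representation schemes have only quadratic singularities at reductive points \cite{GM,Si1}, so they do not satisfy the local universality theorem of \cite{KM}. In rank two, their non-rigid Zariski dense representations all come from orbifold curves \cite{CS}. See also \cite{PS} for the structure near the trivial representation, and \cite{BF} for virtually nilpotent groups. One might therefore expect the global topology to be constrained as well. We prove that the fundamental group is subject to no constraint at all, already in dimension two and rank two.

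\begin{theorem}\label{thm:main}
Let $\Pi$ be a finitely presented group.
\begin{enumerate}
\item There is a smooth complex projective surface whose fundamental group $\Gamma$ is exponent-canceling and satisfies
$$\pi_1\big(\fX^0_\Gamma(\PGL_2(\C))\big)\,\cong\,\pi_1\big(\fX^0_\Gamma(\SO(3))\big)\,\cong\,\Pi.$$
\item Suppose that $G$ has a simple factor not isomorphic to $\SL_2(\C)$, to $\Sp_4(\C)$, or to one of their compact forms. Then there is a smooth complex projective surface, with fundamental group $\Gamma$, such that some connected component of $\fX_\Gamma(G)$ has fundamental group $\Pi$.
\end{enumerate}
\end{theorem}

Here a simple factor is a non-Abelian, connected, almost simple, normal subgroup. Note that $G$ is fixed and does not grow with $\Pi$. Part (1) is optimal in two respects: by \cite{BLR} the surface cannot be replaced by a curve, and every group $G$ of smaller dimension is a torus.

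\begin{corollary}\label{cor:sl2}
For $\Gamma$ as in Theorem \ref{thm:main}(1), the groups $\pi_1(\fX^0_\Gamma(\SL_2(\C)))$ and $\pi_1(\fX^0_\Gamma(\SU(2)))$ surject onto $\Pi$. Thus \cite[Conjecture 2.7]{BLR} fails within the class of K\"ahler groups for every non-Abelian $G$ of rank one.
\end{corollary}

Take $G=\SU(n)$ or $\SL_n(\C)$ in part (2). The homeomorphism of \cite[Theorem 7.18]{Si2}, under which unitary representations correspond to zero Higgs fields, gives:

\begin{corollary}
Fix $n\geq3$. Every finitely presented group is the fundamental group of a connected component of the moduli space of semistable rank $n$ bundles, with trivial determinant and vanishing rational Chern classes, on some smooth projective surface. The same holds for traceless Higgs bundles.
\end{corollary}

\begin{remark}
{\rm The group $\Gamma$ in part (1) is also the fundamental group of an aspherical projective manifold that is finitely covered by a product of curves; compare \cite{Cat}. So it has a finite index subgroup that is a product of the groups treated in \cite{BLR}.}
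\end{remark}

\begin{remark}
{\rm The idea of realizing $\Pi$ by gluing simply connected varieties in the pattern of a simplicial complex is well known; see \cite[Section 12]{Si3} and \cite{KK}. In those constructions one is free to choose the gluing. Here the varieties and all their intersections are dictated by $\Gamma$. We find a group $\Gamma$ for which each triangle of a given complex contributes a family of representations of an orbifold curve, each vertex a family of dihedral representations, and each edge a representation with image $(\Z/2)^2$.}
\end{remark}

\section{Proof of Main Theorem}

Until we turn to part (2), let $\F$ be $\R$ or $\C$ and let $G=\SO_3(\F)$. Thus $G$ is $\SO(3)$ or $\PGL_2(\C)$. We write $\fX(\Gamma)$ for $\fX_\Gamma(G)$. Its points are the isomorphism classes of completely reducible three-dimensional orthogonal representations of determinant one. All the subsets of character varieties that appear below are closed and semi-algebraic, so any finitely many of them can be triangulated simultaneously.

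A \emph{sign character} is an element of $H^1(\Gamma,\Z/2)$. We write sign characters additively and also regard them as one-dimensional representations, so that $0$ is the trivial one. We say that $\ep$ \emph{occurs} in $y\in\fX(\Gamma)$ if it is a summand of $y$, and we let $D_\ep$ be the set of points in which $\ep$ occurs. By self-duality, every reducible point lies in some $D_\ep$. Set
$$\kappa(\ep,\delta)\,=\,\ep\oplus\delta\oplus(\ep+\delta).$$
Because the determinant is one,
\begin{equation}\label{eq:klein}
D_\ep\cap D_\delta\,=\,\{\kappa(\ep,\delta)\}\qquad\text{for }\ep\neq\delta.
\end{equation}

Embed $\mathrm{O}_2(\F)$ in $G$ by $g\mapsto\det g\oplus g$. Let $T=\SO_2(\F)$ and $s=\mathrm{diag}(1,-1)$. Write $T_\ep$ and $\F_\ep$ for the $\Gamma$-modules on which $\gamma$ acts by inversion, respectively negation, exactly when $\ep(\gamma)=1$. The group
$$\T_\ep(\Gamma)\,=\,H^1(\Gamma,T_\ep),$$
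written additively, is an Abelian Lie group with finitely many components. Its Lie algebra is $H^1(\Gamma,\F_\ep)$, and its identity component $\T^0_\ep(\Gamma)$ is a power of $T$. Through $\{\pm1\}\subset T$, each sign character $v$ gives a class $[v]\in\T_\ep(\Gamma)$ with $2[v]=0$, and $[v]=0$ exactly when $v\in\{0,\ep\}$.

\begin{lemma}\label{lem:dihedral}
The set $D_\ep$ is closed. Sending a cocycle $c$ to the representation $\gamma\mapsto c(\gamma)s^{\ep(\gamma)}$ induces a homeomorphism $\T_\ep(\Gamma)/{\pm1}\to D_\ep$, which takes $[v]$ to $\kappa(\ep,v)$. The image of a component containing some $[v]$ is simply connected.
\end{lemma}

\begin{proof}
These representations are completely reducible and contain $\ep$. Conversely, if $\ep$ occurs in $y$, then the $\ep$-isotypic summand is non-degenerate and so contains a non-isotropic line. Hence $y$ has the stated form. Conjugation by $s$ inverts $c$.

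Since $T$ is divisible, restriction embeds $\T_\ep(\Gamma)$ as a closed subgroup of $\hm(\ker\ep,T)$. If $c$ restricts to $\chi$, the trace of the representation on $\ker\ep$ is $1+\chi+\chi^{-1}$. This function determines $\chi$ up to inversion, and bounds it. So the induced map is injective and proper.

Finally, translation by $[v]$ identifies the image of its component with $T^d/{\pm1}$ for some $d$. This is the character variety of $\Z^d$ in $\SU(2)$ or $\SL_2(\C)$, which is simply connected by \cite[Theorem 1.1]{BLR}.
\end{proof}

We call the connected components of $D_\ep$ the \emph{pieces of type $\ep$}. The piece through $\kappa(\ep,0)$ is denoted $D_\ep^0$. If $H^1(\Gamma,\F_\ep)=0$, then $D_\ep$ is finite.

Our building block is the cocompact Fuchsian group
$$\Delta\,=\,\langle x_1,\dots,x_5\mid x_1^2,\dots,x_5^2,\ x_1x_2x_3x_4x_5\rangle.$$
Its commutator subgroup $K$ is a closed surface group, and $\Delta/K\cong(\Z/2)^4$. A sign character of $\Delta$ is determined by its support, an even subset of $\{x_1,\dots,x_5\}$. Let $\ep_i$ be the one supported on the complement of $x_i$. The $\ep_i$ span $H^1(\Delta,\Z/2)$, subject only to the relation $\sum\ep_i=0$. Let $Z\subset\fX(\Delta)$ be the open and closed set of representations that are non-trivial on every $x_i$. We prove in the Appendix that $Z$ is simply connected.

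\begin{lemma}\label{lem:block}
\begin{enumerate}
\item[(a)] $H^1(\Delta,\F_\ep)=0$ unless $\ep$ is one of the $\ep_i$.
\item[(b)] The group $\T_{\ep_i}(\Delta)$ has two components, distinguished by the value $c(x_i)=\pm1$. The image $L_i$ of the non-identity component equals $Z\cap D_{\ep_i}$, and contains $\kappa(\ep_i,\ep_j)$ for all $j\neq i$. Every reducible point of $Z$ lies on some $L_i$.
\item[(c)] Every irreducible representation $\Delta\to\SL_3(\C)$ is orthogonal and is non-trivial on each $x_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The group vanishes for $\ep=0$. If the support of $\ep$ has $m>0$ elements, it is the first cohomology of a double cover of the sphere with $m$ branch points. So it has dimension $m-2$.

(b) A cocycle for $\ep_i$ sends $x_i$ to $\pm1$ and the other four generators to elements $t_1,\dots,t_4\in T$. The only condition is $t_1t_2^{-1}t_3t_4^{-1}=c(x_i)$. This gives the first two assertions, since $\ep_j(x_i)=1$.

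Now suppose that $\ep$ occurs in a point of $Z$. Each generator outside the support of $\ep$ maps to the unique involution $-1\in T$. The support is not empty, because $(-1)^5\neq1$. If it is $\{x_i,x_j\}$, then the images of $x_i$ and $x_j$ have product $-1$, and the point is $\kappa(\ep_i,\ep_j)\in L_i$. Otherwise $\ep$ is some $\ep_i$.

(c) The quotient of $\Delta$ by any one $x_i$ has an Abelian subgroup of index two, so it has no irreducible representation of dimension three. Thus each $x_i$ has eigenvalues $1,-1,-1$, and its fixed space in $M=\mathrm{Sym}^2\C^3$ has codimension two. Scott's inequality \cite{Scott} states that
$$\sum_i\operatorname{codim}M^{x_i}\,\geq\,\operatorname{codim}M^\Delta+\operatorname{codim}(M^*)^\Delta.$$
The left side is $10$, while $2\dim M=12$. So $M$ or $M^*$ has a non-zero invariant vector, and by Schur's lemma this yields a non-degenerate invariant symmetric form.
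\end{proof}

We now construct the group. Choose a closed connected PL four-manifold with fundamental group $\Pi$, and let $P$ be the $2$-skeleton of a triangulation. Then $\pi_1(P)=\Pi$, each edge lies in a triangle, and the link of each vertex is a connected graph.

Let $V$ be the vector space over $\Z/2$ whose basis consists of the vertices of $P$ together with one symbol $p_\tau$ for each triangle $\tau$. For $\tau=\{a,b,c\}$, put
$$q_\tau=a+b+c+p_\tau,\qquad E_\tau=\{a,b,c,p_\tau,q_\tau\},\qquad V_\tau=\operatorname{span}E_\tau,$$
and let $E=\bigcup_\tau E_\tau$. A bijection $E_\tau\to\{\ep_1,\dots,\ep_5\}$, which we fix, identifies $V_\tau$ with $H^1(\Delta,\Z/2)$. Dually, it gives a surjection $r_\tau$ from $F=\hm(V,\Z/2)$ to $\Delta/K$. Define
$$\Gamma_0\,=\,\Big\{\big(f,(g_\tau)\big)\in F\times\prod_\tau\Delta\ :\ r_\tau(f)=g_\tau K\text{ for all }\tau\Big\}.$$
This is an extension of $F$ by $\prod_\tau K_\tau$, where $K_\tau$ is the copy of $K$ in the factor $\tau$. The projections $\pi_\tau\colon\Gamma_0\to\Delta$ are surjective, and $\ker\pi_\tau$ centralizes $K_\tau$. Together they embed $\Gamma_0$ in $\prod_\tau\Delta$ with finite index. We identify $V$ with the space of sign characters of $\Gamma_0$ that vanish on $\prod K_\tau$. Those that factor through $\pi_\tau$ then form the subspace $V_\tau$.

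\begin{lemma}\label{lem:classify}
\begin{enumerate}
\item[(a)] For every sign character $\ep$ of $\Gamma_0$,
$$H^1(\Gamma_0,\F_\ep)\,=\,\bigoplus_{\tau\,:\,\ep\in E_\tau}\pi_\tau^*H^1(\Delta,\F_\ep).$$
In particular this group vanishes unless $\ep\in E$.
\item[(b)] $\hm(\Gamma_0,\Z/3)=0$. In particular $\Gamma_0$ has finite Abelianization.
\item[(c)] Every irreducible representation $\Gamma_0\to\SL_3(\C)$ factors through some $\pi_\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\ep\in V$, the left side is the $\ep$-eigenspace of $F$ acting on $\bigoplus_\tau H^1(K_\tau,\F)$. Since $F$ acts on each summand through $r_\tau$, the formula follows from Lemma \ref{lem:block}(a).

Suppose that $\ep\notin V$. For each $\tau$ we have $K_\tau\subset[\Gamma_0,\Gamma_0]\prod_{\sigma\neq\tau}K_\sigma$. Hence $\ep$ is non-trivial on at least two of the $K_\tau$. By the K\"unneth formula $H^1(\prod K_\tau,\F_\ep)=0$, and therefore $H^1(\Gamma_0,\F_\ep)=0$.

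(b) As $F$ is a $2$-group, $H^1(K_\tau,\Z/3)^F=H^1(\Delta,\Z/3)=0$, and $H^1(\Gamma_0,\Z/3)$ is the direct sum of these groups.

(c) Suppose that the restriction to $\prod K_\tau$ is reducible. By Clifford's theorem it is a sum of three characters, and $F$ permutes the isotypic summands transitively. Since $F$ is a $2$-group, there is only one such summand. We obtain an irreducible projective representation of $F$ of dimension three, which is impossible.

So the restriction is irreducible, and is a tensor product of irreducible representations of the factors. As $3$ is prime, one factor $K_\tau$ acts irreducibly. Then $\ker\pi_\tau$ acts by scalars, through a conjugation invariant homomorphism to $\Z/3$. This homomorphism vanishes on each $K_\sigma$ with $\sigma\neq\tau$, by the proof of (b). It therefore factors through a $2$-group, and is trivial.
\end{proof}

Call two distinct elements of $E$ \emph{neighbors} if they lie in a common $E_\tau$. For $\ep\in E$, let $W_\ep$ be the sum of the $V_\tau$ with $\ep\in E_\tau$. Let $\lambda_\ep$ be the linear form on $V$ that takes the value $1$ on every basis vector other than $\ep$, and the value $0$ on $\ep$ if $\ep$ is a basis vector. Each $V_\tau$ is spanned by basis vectors, and $p_\tau$ appears only in the elements $p_\tau$ and $q_\tau$ of $E$. From this and the formula for $q_\tau$ we get:
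\begin{equation}\label{eq:nbr}
\begin{gathered}
E\cap W_\ep\text{ consists of $\ep$ and its neighbors;}\\
\lambda_\ep(\ep)=0,\text{ and }\lambda_\ep(\delta)=1\text{ for every neighbor }\delta\text{ of }\ep.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:cosets}
Let $\ep\in E$. The points $\kappa(\ep,\delta)\in\fX(\Gamma_0)$, for $\delta$ a neighbor of $\ep$, all lie on a single piece $Y_\ep$ of type $\ep$. Moreover, for $v\in V$,
\begin{align*}
\kappa(\ep,v)\in D_\ep^0&\ \Longrightarrow\ v\in W_\ep\text{ and }\lambda_\ep(v)=0,\\
\kappa(\ep,v)\in Y_\ep&\ \Longrightarrow\ v\in W_\ep\text{ and }\lambda_\ep(v)=1.
\end{align*}
In particular $Y_\ep\neq D^0_\ep$, and the trivial character occurs in no point of $Y_\ep$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:block}(b), the classes $[\delta]$ of the four neighbors in one $E_\tau$ lie in a single component of $\T_\ep(\Gamma_0)$. If $\ep$ is $p_\tau$ or $q_\tau$, there are no other neighbors. If $\ep$ is a vertex, its link is connected, so any two triangles containing $\ep$ are joined by a chain of such triangles in which consecutive ones share a second vertex. In either case all the $[\delta]$ lie in one component $C_\ep$. Let $Y_\ep$ be its image.

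Suppose that $[v]\in\T^0_\ep(\Gamma_0)$. By Lemma \ref{lem:classify}(a) we can write $[v]=\sum\pi_\tau^*t_\tau$ with $t_\tau\in\T_\ep^0(\Delta)$, where $\tau$ runs over the triangles with $\ep\in E_\tau$. Restricting to $K_\tau$ shows that $t_\tau$ vanishes on $K$. The representation attached to $t_\tau$ thus factors through $\Delta/K$, and so $t_\tau=[u_\tau]$ for some $u_\tau\in V_\tau$.

Say that $\ep$ corresponds to $\ep_i$ in $E_\tau$. Since $t_\tau$ is in the identity component, $u_\tau(x_i)=0$. Evaluation at $x_i$ agrees with $\lambda_\ep$ on $E_\tau$, by \eqref{eq:nbr}, and hence on $V_\tau$. So $\lambda_\ep(u_\tau)=0$. As $v-\sum u_\tau\in\{0,\ep\}$, the first implication follows. For the second, apply the first to $v+\delta$, where $\delta$ is a neighbor of $\ep$.
\end{proof}

Pullback along a surjection of groups is a closed embedding of character varieties. We set
$$Y_\tau=\pi_\tau^*Z,\qquad Y\,=\,\bigcup_\tau Y_\tau\ \cup\ \bigcup_{\ep\in E}Y_\ep\ \subset\ \fX(\Gamma_0).$$
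By Lemma \ref{lem:block}(b), $Y_\tau\cap D_\ep$ is a connected subset of $Y_\ep$ for each $\ep\in E_\tau$, and every reducible point of $Y$ lies on some $Y_\ep$.

\begin{proposition}\label{prop:Y}
The set $Y$ is a connected component of $\fX(\Gamma_0)$, and $\pi_1(Y)\cong\Pi$. For each sign character $\mu\neq0$, the piece $D^0_\mu$ is also a connected component.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:block}(c) and \ref{lem:classify}, $\fX(\Gamma_0)$ is the union of the $Y_\tau$, the finitely many pieces with type in $E$, and a finite set. Suppose that a piece of type $\delta\in E$ meets $Y$ at a point $y$, and choose $\ep$ with $y\in Y_\ep$. If $\delta\neq\ep$, then $y=\kappa(\ep,\delta)$ by \eqref{eq:klein}, so $\delta$ is a neighbor of $\ep$ by Lemma \ref{lem:cosets} and \eqref{eq:nbr}. In all cases $y\in Y_\delta$, so the piece is $Y_\delta$. This shows that $Y$ is open and closed.

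No element of $E$ other than $\mu$ occurs in a point of $D_\mu^0$. For $\mu\in E$ this follows from Lemma \ref{lem:cosets} and \eqref{eq:nbr}, and for $\mu\notin E$ the piece is the single point $\kappa(\mu,0)$. So $D_\mu^0$ meets no other piece with type in $E$, and hence no $Y_\tau$. It is therefore a connected component.

It remains to determine the topology of $Y$. By Lemma \ref{lem:classify}(a), $Y_{p_\tau}$ and $Y_{q_\tau}$ are contained in $Y_\tau$. Thus $Y$ is covered by the sets $Y_\tau$ and $Y_a$, indexed by the triangles and vertices of $P$. They are simply connected, by Proposition \ref{prop:five} and Lemma \ref{lem:dihedral}. Two distinct members of this cover meet as follows.
\begin{itemize}
\item $Y_a\cap Y_\tau$ is non-empty and connected if $a\in\tau$. Otherwise it is empty, because $a\notin V_\tau$.
\item $Y_a\cap Y_b$ is the point $\kappa(a,b)$ if $\{a,b\}$ is an edge, and is empty otherwise.
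\item $Y_\sigma\cap Y_\tau$ is the point $\kappa(a,b)$ if $\sigma\cap\tau$ is an edge $\{a,b\}$, and is empty otherwise. Indeed, a common point is trivial on $K_\tau$, so it is a sum of three sign characters. These are non-zero, add up to zero, and lie in $V_\sigma\cap V_\tau$, which is spanned by $\sigma\cap\tau$.
\end{itemize}
It follows that the nerve $\mathcal N$ of the cover is the union, over the edges $e=\{a,b\}$ of $P$, of the simplices
$$\Sigma_e\,=\,\{a,b\}\cup\{\tau:\tau\supset e\}.$$
Let $\mathcal N'\subset\mathcal N$ consist of the faces involving at most one triangle. This is $P$ with each triangle subdivided at its center. Any other face lies in a unique $\Sigma_e$, and $\Sigma_e\cap\mathcal N'$ is a cone. Hence $\mathcal N\simeq\mathcal N'\cong P$. In particular $Y$ is connected.

Finally, suppose that a connected complex is covered by finitely many simply connected subcomplexes whose non-empty pairwise intersections are connected. Then it has the same fundamental group as the nerve, by \cite[Theorem 6]{Bj} (see also \cite{Ram}). So $\pi_1(Y)\cong\pi_1(P)=\Pi$.
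\end{proof}

Our next task is to connect $Y$ to the trivial representation without creating or killing any loops. Choose a vertex $a$ and triangles $\tau_1,\tau_2,\tau_3$ with $\tau_1\cap\tau_2\cap\tau_3=\{a\}$; these can be found in any $3$-simplex of the four-manifold. Put $\eta=p_{\tau_1}+p_{\tau_2}+p_{\tau_3}$. Neither $\eta$ nor $a+\eta$ lies in $E$. Furthermore,
\begin{equation}\label{eq:eta}
\eta\in W_\ep\text{ only for }\ep=a,\qquad\lambda_a(\eta)=1,\qquad\kappa(a,\eta)\in Y_a.
\end{equation}
The last assertion holds because the three classes $[p_{\tau_i}]$ have order two and lie in $C_a$.

Let $\Theta=\Z^2\rtimes\{\pm1\}$. Let $\theta$ be its sign character with kernel $\Z^2$, and let $u$ be the sign character given by the first coordinate modulo two. Define
$$\Gamma_1\,=\,\{(\gamma,t)\in\Gamma_0\times\Theta\ :\ \eta(\gamma)=\theta(t),\ \ a(\gamma)=u(t)\}.$$
Both projections are surjective. The kernel $J$ of $\Gamma_1\to\Gamma_0$ is isomorphic to $\Z^2$, and $\Gamma_1$ acts on it by the sign $\eta$. Choose an even number of generators $g_1,\dots,g_{2k}$ of $\Gamma_1$, let $e_1,\dots,e_{2k}$ be a basis of $\Z^{2k}$, and set
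$$\Gamma\,=\,\big\langle(g_1,e_1),\dots,(g_{2k},e_{2k})\big\rangle\ \subset\ \Gamma_1\times\Z^{2k}.$$
The kernel $J'$ of the surjection $\Gamma\to\Gamma_1$ is central and free Abelian.

\begin{lemma}\label{lem:proj}
The group $\Gamma$ is exponent-canceling. It is the fundamental group of an aspherical projective manifold that is finitely covered by a product of curves, and also of a smooth projective surface.
\end{lemma}

\begin{proof}
Since $\Gamma$ has $2k$ generators and surjects onto $\Z^{2k}$, its Abelianization is $\Z^{2k}$. So every relation among these generators is a product of commutators, and the kernel of $\Gamma\to\Z^{2k}$ is $[\Gamma_1,\Gamma_1]\times\{0\}$. This kernel is torsion-free, as it lies in $\prod K_\tau\times\Z^2$. It has finite index in $\Gamma_1$, by Lemma \ref{lem:classify}(b) and the fact that each element of $J$ is conjugate to its inverse.

Thus $\Gamma$ is a torsion-free subgroup of finite index in $\prod_\tau\Delta\times\Theta\times\Z^{2k}$. It acts freely, properly, cocompactly and holomorphically on $\prod_\tau\mathbb H\times\C\times\C^k$, where $\mathbb H$ is the upper half-plane and $\Z^2$ is identified with the Gaussian integers. The quotient has a finite Galois cover that is a product of compact curves, so it is projective. In particular $\Gamma$ is finitely presented. By the Lefschetz hyperplane theorem, a general complete intersection surface in the quotient has the same fundamental group.
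\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
We regard $\fX(\Gamma_0)$ as a closed subset of $\fX(\Gamma)$, and first describe the rest of $\fX(\Gamma)$.

An irreducible representation $\Gamma\to G$ kills the central subgroup $J'$. It also kills $J$. Indeed, every element of $J$ generates a normal subgroup of $\Gamma_1$, so its image is semisimple by Clifford's theorem. If that image were non-trivial, its fixed line would be invariant. Hence every irreducible point of $\fX(\Gamma)$ lies in some $Y_\tau$.

Now let $\ep\neq0$ be a sign character of $\Gamma$. We apply the inflation--restriction sequence to $J'$ and then to $J$. If $\ep$ does not factor through $\Gamma_0$, it gives $H^1(\Gamma,\F_\ep)=0$. If $\ep$ does factor, then $\hm_\Gamma(J',\F_\ep)=0$, while $\hm_\Gamma(J,\F_\ep)$ is zero for $\ep\neq\eta$ and two-dimensional for $\ep=\eta$. Since $\eta\notin E$, we obtain
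$$H^1(\Gamma,\F_\ep)=H^1(\Gamma_0,\F_\ep)\ \text{ for }\ep\neq\eta,\qquad H^1(\Gamma,\F_\eta)=H^1(\Theta,\F_\theta).$$
So the pieces of positive dimension in $\fX(\Gamma)$ have types in $E\cup\{0,\eta\}$. For $\ep\in E$, the sets $Y_\ep$ and $D_\ep^0$ defined for $\Gamma_0$ are still pieces. The piece $D_\eta^0$ is the image of the connected group $\T_\theta(\Theta)=\hm(\Z^2,T)$, and it contains $\kappa(\eta,a)$. The set $D_0=T^{2k}/{\pm1}$ is a single piece, containing the trivial representation.

For each of these pieces we list the other elements of $E\cup\{0,\eta\}$ that occur on it, using \eqref{eq:klein}, \eqref{eq:nbr}, \eqref{eq:eta} and Lemma \ref{lem:cosets}.
\begin{itemize}
\item On $D_0$, each $\ep\in E\cup\{\eta\}$ occurs only at $\kappa(\ep,0)\in D_\ep^0$.
\item On $D_\ep^0$ with $\ep\in E$, only $0$ occurs, at $\kappa(\ep,0)\in D_0$.
\item On $Y_\ep$, the neighbors $\delta$ of $\ep$ occur, at $\kappa(\ep,\delta)\in Y_\delta$. The only other occurrence is that of $\eta$ at $\kappa(a,\eta)\in D^0_\eta$, when $\ep=a$.
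\item On $D_\eta^0$, only $0$ and $a$ occur, at $\kappa(\eta,0)\in D_0$ and $\kappa(\eta,a)\in Y_a$. Indeed, an element of $V$ occurring there factors through both $\Gamma_0$ and $\Theta$, so it lies in the span of $a$ and $\eta$.
\end{itemize}
No further piece of positive dimension can therefore meet these, and
$$\fX^0_\Gamma(G)\,=\,Y\ \cup\ D_\eta^0\ \cup\ D_0\ \cup\ \bigcup_{\ep\in E}D_\ep^0.$$
The same list shows how this space is assembled. Starting from $Y$, one attaches $D^0_\eta$, then $D_0$, and then the $D^0_\ep$, each at a single point. All the attached spaces are simply connected by Lemma \ref{lem:dihedral}. Hence $\pi_1(\fX^0_\Gamma(G))\cong\pi_1(Y)\cong\Pi$, and Lemma \ref{lem:proj} supplies the surface.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sl2}]
Let $\wt G$ be the double cover of $G$. By \cite[Corollary 2.2]{BLR}, each element of $\pi_1(\fX^0_\Gamma(G))$ comes from a loop in $\hm(\Gamma,G)$ based at the trivial representation. The map $\hm(\Gamma,\wt G)\to\hm(\Gamma,G)$ is a covering onto a union of components \cite[Lemma 2.2]{Go}. So this loop lifts to a path from the trivial representation to a central one. Since the Abelianization of $\Gamma$ is free, the path can be closed up through diagonal representations. The added arc projects to a loop in the simply connected space $D_0$. Thus $\pi_1(\fX^0_\Gamma(\wt G))\to\pi_1(\fX^0_\Gamma(G))$ is surjective.
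\end{proof}

We turn to part (2), and return to the group $\Gamma_0$. The key point is that the orthogonal representations in $Y$ admit no non-orthogonal deformations.

\begin{lemma}\label{lem:sl3}
For $\F=\C$, the space $Y$ is a connected component of $\fX_{\Gamma_0}(\SL_3(\C))$ and of $\fX_{\Gamma_0}(\PGL_3(\C))$. For $\F=\R$, the same holds with $\SU(3)$ and $\mathrm{PU}(3)$.
\end{lemma}

\begin{proof}
Let $\F=\C$. The coordinate rings of $\fX(\Gamma_0)$ and $\fX_{\Gamma_0}(\SL_3(\C))$ are both generated by traces \cite{Pr}. So the first variety is a closed subset of the second, which we call the orthogonal locus. It contains all the irreducible points, by Lemmas \ref{lem:block}(c) and \ref{lem:classify}(c).

A reducible point has the form $\mu\oplus U$, where $\mu$ is one of the finitely many homomorphisms $\Gamma_0\to\C^*$ and $U\in\fX_{\Gamma_0}(\GL_2(\C))$ has determinant $\mu^{-1}$. So the reducible points are covered by finitely many closed connected sets $\mu\oplus B$, where $B$ is a component of the locus $\det=\mu^{-1}$. By Proposition \ref{prop:Y}, it suffices to show that $\mu\oplus B$ lies in the orthogonal locus whenever it meets $Y$.

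Suppose that $y=\mu\oplus U\in Y$ with $U\in B$. As $y$ is self-dual and has no trivial summand, $\mu$ is a non-trivial sign character. Let $t\in\T_\mu(\Gamma_0)$ represent $y$. Then the representation $\Ad U\in\fX(\Gamma_0)$, on traceless endomorphisms of $U$, is represented by $2t$. Choose $\ep\in E$ with $y\in Y_\ep$. If $\ep=\mu$, then $t\in C_\mu$, so $2t\in\T^0_\mu(\Gamma_0)$. Otherwise $t=[\ep]$, so $2t=0$. In both cases $\Ad U\in D_\mu^0$.

By Proposition \ref{prop:Y}, $D^0_\mu$ is a connected component of $\fX(\Gamma_0)$. Therefore $\Ad U'\in D^0_\mu$ for every $U'\in B$. It follows that $\mathrm{Sym}^2U'=\Ad U'\otimes\mu$ has a non-zero invariant vector. If $U'$ is irreducible, it is then orthogonal. If $U'=\alpha\oplus\beta$, then $\alpha\beta=\mu$ is non-trivial, so one of $\alpha^2,\beta^2$ is trivial, and hence both are. Again $U'$ is orthogonal. This proves the assertion for $\SL_3(\C)$.

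A unitary representation that is orthogonal over $\C$ is real. So the preimage in $\fX_{\Gamma_0}(\SU(3))$ of the component just found is an open and closed set contained in $\fX_{\Gamma_0}(\SO(3))$. It contains the real version of $Y$, which is therefore open and closed in $\fX_{\Gamma_0}(\SU(3))$.

Finally, $\hm(\Gamma_0,\SL_3(\C))\to\hm(\Gamma_0,\PGL_3(\C))$ is a covering onto a union of components \cite[Lemma 2.2]{Go}. It is injective by Lemma \ref{lem:classify}(b). This gives the assertion for $\PGL_3(\C)$, and $\mathrm{PU}(3)$ is handled in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
We use complex notation; the compact case is identical. We claim that $G$ has a finite Abelian subgroup $A$ whose centralizer $L$ is connected and reductive, with $[L,L]$ isomorphic to $\PGL_2(\C)$, $\SL_3(\C)$ or $\PGL_3(\C)$.

Let $S$ be the given simple factor, and assume first that it is not of type $G_2$. Then either its Dynkin diagram contains $A_2$, or $S$ is $\SO_3(\C)$ or $\SO_5(\C)$. Accordingly $G$ has a Levi subgroup $L$ such that $[L,L]$ has type $A_2$ or is $\SO_3(\C)$. A Levi subgroup is the centralizer of a torus, and hence of the $m$-torsion subgroup of that torus for a suitable $m$. If $S$ has type $G_2$, then $G=S\times G'$. In this case let $A$ be generated by an element of order three in $S$ with centralizer $\SL_3(\C)$, together with the $m$-torsion of a maximal torus of $G'$ for a suitable $m$. This proves the claim.

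Now put $\Gamma=\Gamma_0\times A$. The space $\hm(A,G)$ is a finite union of open and closed orbits. So the representations of $\Gamma$ whose restriction to $A$ is conjugate to the inclusion form an open and closed subset of $\fX_\Gamma(G)$, homeomorphic to $\fX_{\Gamma_0}(L)$. The set $\hm(\Gamma_0,L/[L,L])$ is finite, and $L$ is generated by its center and $[L,L]$. Hence $\fX_{\Gamma_0}([L,L])$ is open and closed in $\fX_{\Gamma_0}(L)$. By Proposition \ref{prop:Y} and Lemma \ref{lem:sl3}, $Y$ is a connected component of $\fX_\Gamma(G)$.

It remains to realize $\Gamma$. By Serre's construction \cite{Se}, the finite group $F\times A$ acts freely on a simply connected smooth projective variety $M$. Then $\Gamma$ acts freely on $\prod_\tau\mathbb H\times M$. The quotient is $\big(\prod_\tau(\mathbb H/K)\times M\big)/(F\times A)$, a projective manifold with fundamental group $\Gamma$. The Lefschetz hyperplane theorem again provides a surface.
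\end{proof}

The argument does not settle the two groups excluded in part (2). For $\SL_2(\C)$, twisting by a sign character $\ep$ fixes the lifts of the points of $Y_\ep$. So the lifts of $Y$ form a branched cover, whose fundamental group need not be $\Pi$. Nor have we shown that the identity component can be used in higher rank.

\begin{question}
Does Theorem \ref{thm:main}(2) hold for $\SL_2(\C)$ and $\Sp_4(\C)$? For which $G$ can the component be taken to be $\fX^0_\Gamma(G)$?
\end{question}

\appendix

\section{Five involutions}

Here $G=\SO_3(\F)$ again. The space $Z$ is a finite quotient of a much studied moduli space of rank two parabolic bundles, or Higgs bundles, on the line with five marked points; see \cite{DP}. We give a direct proof of the property used above.

\begin{proposition}\label{prop:five}
The space $Z$ is connected and simply connected.
\end{proposition}

\begin{proof}
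Write $G$ as the group of unit quaternions over $\F$ modulo $\pm1$. Its involutions are the classes of the points of the quadric $Q=\{v\in\F^3:v\cdot v=1\}$ of pure unit quaternions. This quadric is homotopy equivalent to $S^2$. Let $R\subset\hm(\Delta,G)$ be the set of representations that are non-trivial on every $x_i$. Define $w\colon Q^3\to\F^3$ by $w=\mathrm{Im}(v_1v_2v_3)$. The product $v_1v_2v_3v_4$ is pure exactly when $w\cdot v_4=0$, so
$$R=\wt R/\{\pm1\}^4,\qquad\wt R=\{(v_1,v_2,v_3,v_4)\in Q^4:w\cdot v_4=0\}.$$
We first show that $\wt R$ is simply connected.

The map $w$ vanishes exactly at the orthonormal frames. It is a submersion there, since varying $v_1$ and $v_3$ moves $w$ along the planes $v_1^\perp$ and $v_3^\perp$. So $B'=\{w\neq0\}$ is the complement in $Q^3$ of a closed submanifold of codimension three over $\F$, and it is simply connected.

Let $\wt R'\subset\wt R$ be the part lying over $B'$. On $\wt R'$ the function $w\cdot v_4$ has non-zero derivative in the variable $v_4$. Hence $\wt R'\to B'$ is a submersion, and it is surjective because no plane in $\F^3$ is totally isotropic. At the other points of $\wt R$ the same function has non-zero derivative in $(v_1,v_2,v_3)$. Thus $\wt R$ is a manifold, and $\wt R\setminus\wt R'$ is a submanifold of codimension two over $\F$. It follows that $\wt R'$ is dense in $\wt R$ and that $\pi_1(\wt R')\to\pi_1(\wt R)$ is surjective.

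Over $B''=\{w\cdot w\neq0\}$ the projection is a fiber bundle, with fiber the conic $Q\cap w^\perp\cong T$. If $\F=\R$, then $B''=B'$. If $\F=\C$, then $B''$ is the complement of a hypersurface in $B'$, and we argue as in Nori's lemma \cite[Lemma 1.5]{No}. The group $\pi_1(B'')$ is normally generated by the boundaries of small discs transverse to that hypersurface, and these discs lift to $\wt R'$ by local sections. In both cases we conclude that $\wt R$ is connected and that $\pi_1(\wt R)$ is normally generated by the circle in a single conic.

Consider the path $(\qi,\ \qj,\ \qk\cos t+\qi\sin t)$ in $Q^3$, for $0\leq t\leq\pi/2$. Along it $w=\qj\sin t$. So the unit circle in the real plane spanned by $\qi$ and $\qk$ lies in every fiber over this path. For $t>0$ it generates the fundamental group of the conic. For $t=0$ the fiber is all of $Q$, where the circle is contractible. Hence $\wt R$ is simply connected.

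Consequently $R$ is connected and $\pi_1(R)=\{\pm1\}^4$. Fix $m\in\{1,2,3,4\}$, and take the point of $\wt R$ with $v_m=\qi$ and the other three coordinates equal to $\qk$. Rotating it about the axis $\qk$ through the angle $\pi$ changes the sign of $v_m$ alone. So the $m$-th generator of $\pi_1(R)$ is represented by a loop inside one $G$-orbit, and it maps to the identity in $\pi_1(Z)$. Since $G$ is connected, $\pi_1(R)\to\pi_1(Z)$ is surjective by \cite[Lemma 2.1]{BLR}. Therefore $\pi_1(Z)$ is trivial.
\end{proof}

\end{document}
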